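\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\widetilde v}

\begin{document}

\title{\bf Anomalous eternal solutions as the sharp threshold between extinction and blow-up for the fast diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad \sigma=\frac{2(p-1)}{1-m},\qquad 0<m<1,
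$$
in $\real^N$, $N\geq3$. For $m<m_c=(N-2)/N$ and $p>1$, Iagar and S\'anchez found a unique \emph{anomalous eternal solution} of exponential self-similar form and asked whether it separates extinction from blow-up. We show that this solution exists exactly when $m<m_c$ and $p>m$, and we answer their question in the affirmative. We then prove that it is the \emph{only} threshold behavior: every radial solution with data $o(|x|^{-2/(1-m)})$ either vanishes in finite time, or blows up (in infinite time if $p\leq1$), or converges to a rescaling of the anomalous solution, exponentially fast in relative error. Without symmetry, one eigenvalue decides whether this picture persists near the anomalous solution. Finally, for every $m<m_c$ there are arbitrarily large $p$ for which non-radial anomalous solutions exist.
\end{abstract}

\section{Introduction}

This paper determines the role of the \emph{anomalous eternal solutions} in the dynamics of
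\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad \sigma=\frac{2(p-1)}{1-m},
\end{equation}
where $x\in\real^N$, $N\geq3$ and $0<m<1$. These solutions have the form
\begin{equation}\label{SS}
U(x,t)=e^{\alpha t}f(|x|e^{-\beta t}),\qquad \alpha=\frac{2\beta}{m-1},
\end{equation}
with an exponent $\beta$ that is not determined by scaling. Indeed, for this value of $\sigma$ the equation has a scaling which leaves time unchanged, so that $U$ comes together with the solutions
\begin{equation}\label{Ua}
U_a(x,t)=e^{-2a/(1-m)}U(e^{-a}x,t),\qquad a\in\real.
\end{equation}
As usual, we write $m_c=(N-2)/N$ and $m_s=(N-2)/(N+2)$.

For the fast diffusion equation $u_t=\Delta u^m$ with $m<m_c$, self-similar solutions with anomalous exponents were found by King \cite{Ki93} and by Peletier and Zhang \cite{PZ95}. Galaktionov and Peletier \cite{GP97} proved that they describe the extinction of radial solutions, and del Pino and S\'aez \cite{dPS01} treated non-radial solutions when $m=m_s$.

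The closest work to ours is that of Iagar and S\'anchez \cite{IS22}. They proved that, for $m<m_c$ and $p>1$, there is exactly one $\beta$ for which Eq.~\eqref{eq1} has a solution \eqref{SS} whose profile is regular at the origin and decays like $\xi^{-(N-2)/m}$. They ended with an open problem: does this solution separate finite time extinction from finite time blow-up, at least when $m=m_s$? Self-similar solutions for other values of $\sigma$ were later classified in \cite{IMS25,IS25}, where the behavior of general solutions is left open. Separatrix theorems are known for \emph{stationary} solutions of related one-dimensional equations of Fisher-KPP type \cite{HS14,IS24}. For semilinear equations, sharp thresholds and convergence to a ground state were established by Zlato\v{s} \cite{Zl06}, Du and Matano \cite{DM10} and Pol\'a\v{c}ik \cite{Po11}, among others. Those works rely on a reflection symmetry which is missing here when $m\neq m_s$, and the threshold state of our problem moves.

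\medskip

\noindent\textbf{Main results.} We first find the exact range in which the theorem of \cite{IS22} holds.

\begin{theorem}\label{th.1}
Let $N\geq3$, $m\in(0,1)$ and $p>0$. Eq.~\eqref{eq1} has, for $x\neq0$, a solution \eqref{SS} with a positive profile such that $\xi^{2/(1-m)}f(\xi)\to0$ as $\xi\to0$ and as $\xi\to\infty$ \textbf{if and only if}
\begin{equation}\label{range}
m<m_c\qquad\text{and}\qquad p>m.
\end{equation}
In this case $\beta$ is unique and has the sign of $m-m_s$, and $U$ is unique up to \eqref{Ua}. Moreover, $f(0^+)\in(0,\infty)$ and $f(\xi)\sim C\xi^{-(N-2)/m}$ as $\xi\to\infty$.
\end{theorem}

In the remaining statements we assume \eqref{range} and fix such a solution $U$. Let $\cX$ be the set of continuous functions $u_0\geq0$, $u_0\not\equiv0$, on $\real^N\setminus\{0\}$ such that
$$
|x|^{2/(1-m)}u_0(x)\to0\qquad\text{as }|x|\to0\text{ and as }|x|\to\infty,
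$$
and let $\|u\|_*=\sup|x|^{2/(1-m)}|u(x)|$, a norm invariant under \eqref{Ua}. We show in Section \ref{sec.local} that each $u_0\in\cX$ generates a unique maximal solution $u\in C([0,T);\cX)$, positive and classical for $x\neq0$, $0<t<T$. For such $t$ it is bounded and solves Eq.~\eqref{eq1} across the origin in the sense of distributions. We distinguish three types of solutions.

\begin{itemize}
\item[(E)] \emph{Extinction}: $T<\infty$ and $\|u(t)\|_*\to0$ as $t\to T$.
\item[(B)] \emph{Blow-up}: $\|u(t)\|_*\to\infty$ as $t\to T$, where $T<\infty$ if $p>1$ and $T=\infty$ if $p\leq1$.
\item[(C)] \emph{Convergence}: $T=\infty$ and $\|u(t)/U_a(t)-1\|_\infty\to0$ as $t\to\infty$, for some $a\in\real$.
\end{itemize}

The next theorem solves the open problem of \cite{IS22}. It assumes neither symmetry nor a gap between $u_0$ and $U(0)$.

\begin{theorem}\label{th.2}
Let $u_0\in\cX$, $u_0\not\equiv U(0)$. If $u_0\leq U(0)$, then $u$ is of type {\rm(E)}. If $u_0\geq U(0)$, then $u$ is of type {\rm(B)}. In the latter case, if $p>1$, no positive classical solution with datum $u_0$ exists for all $t>0$, whatever its behavior at the origin or at infinity.
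\end{theorem}

Our principal result extends the uniqueness of $U$ from self-similar solutions to the asymptotic behavior of all radial solutions.

\begin{theorem}\label{th.3}
Let $u_0\in\cX$ be radially symmetric. There is $\mu_*\in(0,\infty)$ such that the solution with datum $\mu u_0$ is of type {\rm(E)} if $0<\mu<\mu_*$, of type {\rm(C)} if $\mu=\mu_*$, and of type {\rm(B)} if $\mu>\mu_*$. In particular, \textbf{every radial solution is of one of the three types}. In case {\rm(C)},
\begin{equation}\label{rate}
\left\|\frac{u(t)}{U_a(t)}-1\right\|_\infty\leq Ce^{-\vartheta t},\qquad t\geq1,
\end{equation}
where $\vartheta>0$ depends only on $N$, $m$ and $p$.
\end{theorem}

The condition defining $\cX$ cannot be weakened to $\|u_0\|_*<\infty$, because Eq.~\eqref{eq1} has a stationary solution $C|x|^{-2/(1-m)}$. It remains to ask whether radial symmetry can be dropped. The answer depends on the largest eigenvalue $\nu=\nu(N,m,p)$ of a Sturm-Liouville operator built from $f$, see \eqref{nu}.

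\begin{theorem}\label{th.4}
{\rm(a)} If $\nu<N-1$, there is $\eps>0$ such that the threshold $\mu_*$ of Theorem \ref{th.3} exists, and \eqref{rate} holds at it, for every $u_0\in\cX$ with $\|u_0/U(0)-1\|_\infty\leq\eps$, radial or not.

{\rm(b)} If $\nu>N-1$, this is false for every $\eps>0$. More precisely, let $u_0\in\cX$ satisfy $u_0(x_1,x')\geq u_0(-x_1,x')$ for $x_1>0$, with strict inequality somewhere. Then no solution with datum $\mu u_0$ is of type {\rm(C)}.

{\rm(c)} Let $(m,p)\neq(m_s,1)$. Then $\nu>N-1$ if $m\leq m_s$ and $p\geq1$, while $\nu<N-1$ if $m\geq m_s$ and $p\leq1$. Moreover, $\nu$ is continuous in $p$ and $\nu\to\infty$ as $p\to\infty$.

{\rm(d)} For every $m\in(0,m_c)$ there are arbitrarily large $p$ for which Eq.~\eqref{eq1} has a solution $e^{2ct/(m-1)}F(xe^{-ct})$, where $c\in\real$ and $F$ is \textbf{not radial} and lies between two positive multiples of $U(0)$. This solution is of none of the three types.
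\end{theorem}

\noindent\textbf{Consequences and special cases.}

$\bullet$ \emph{The exponent $m_s$.} Let $p>1$, as in \cite{IS22}. If $m\leq m_s$, symmetry can never be dropped from Theorem \ref{th.3}. If $m>m_s$, it can be dropped near $U$ when $p$ is close to $1$, but not when $p$ is large. An explicit sufficient size of $p$ follows from \eqref{nu.lower}.

$\bullet$ \emph{The case $p=1$.} Here $u=e^tw(x,(1-e^{-(1-m)t})/(1-m))$, with $w$ a solution to the fast diffusion equation. The profile is then that of \cite{PZ95}, and convergence to it goes back to \cite{GP97}.

$\bullet$ \emph{The case $m=m_s$.} Here $U^m$ is the explicit solution to the critical H\'enon equation, for which non-radial solutions are already known \cite{GGN13,Le26}. Part (d) carries the bifurcation idea of \cite{GGN13} to all $m<m_c$, where the exponent is an additional unknown.

\medskip

\noindent\textbf{Structure of the paper.} In Section \ref{sec.phase} we write $U$ as a traveling pulse on a cylinder and prove Theorem \ref{th.1}. Section \ref{sec.local} deals with the Cauchy problem, and Section \ref{sec.sep} with Theorem \ref{th.2}. Theorem \ref{th.3} is proved in Section \ref{sec.global}. The main idea is that a radial solution crosses every distant translate of the pulse exactly once, and that by Theorem \ref{th.2} a threshold solution can never lose this crossing. This confines the solution, and sliding the translate then identifies the limit. We draw here on intersection comparison \cite{An88,DGM14,Ma82,S4} and on the sliding method \cite{BN91}. Section \ref{sec.nonrad} contains the proof of Theorem \ref{th.4} and an open problem.

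\section{The phase plane. Proof of Theorem \ref{th.1}}\label{sec.phase}

We use Emden-Fowler variables, as in \cite{dPS01,IS22}. Set
$$
n=\frac1m,\quad q=\frac pm,\quad \gamma=\frac{2m}{1-m},\quad \delta=N-2-\gamma,\quad b=\delta-\gamma,\quad \lambda=\gamma\delta.
$$
Then $\lambda$ has the sign of $m_c-m$, and $b$ has the sign of $m_s-m$. For $x=e^y\theta$, with $(y,\theta)$ in the cylinder $\cC=\real\times\mathbb S^{N-1}$, let $v=|x|^\gamma u^m$. Eq.~\eqref{eq1} becomes
\begin{equation}\label{cyl}
\partial_tv^n+\cA v=v^q,\qquad \cA=-\partial_y^2-b\,\partial_y-\Delta_\theta+\lambda,
\end{equation}
and $\|u\|_*=\|v\|_\infty^n$. The solutions sought in Theorem \ref{th.1} are the waves $v=\phi(y-ct)$, with speed $c=\beta$, such that
\begin{equation}\label{ODE}
\phi''+(b+cn\phi^{n-1})\phi'=g(\phi):=\lambda\phi-\phi^q,
\end{equation}
$\phi>0$ and $\phi(\pm\infty)=0$. We call them \emph{pulses}. Two equivalent forms of \eqref{ODE} are
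\begin{gather}
\phi'=J-b\phi-c\phi^n,\qquad J'=g(\phi),\label{lienard}\\
(\partial_y+\delta)(\gamma\phi-\phi')=\phi^q+c(\phi^n)'.\label{factor}
\end{gather}

\begin{lemma}[Non-existence]\label{lem.nonex}
If a pulse exists, then $\lambda>0$ and $q>1$.
\end{lemma}
\begin{proof}
Along a pulse, $J'$ and $\int_y^{y+1}J$ tend to $0$ as $|y|\to\infty$, hence $J(\pm\infty)=0$. If $\lambda\leq0$, this contradicts $J'<0$. If $q=1$, it forces $\lambda=1$ and $J\equiv0$. Then $\phi$ solves an autonomous first order equation and is monotone, which is absurd. If $q<1$, then $Y=\phi'/\phi$ satisfies, for large $y$,
$$
Y'=-Y^2-(b+o(1))Y+\lambda-\phi^{q-1}\leq-1-Y^2/2,
$$
which is impossible on a half-line.
\end{proof}

From now on $\lambda>0$ and $q>1$, and $v_*=\lambda^{1/(q-1)}$ is the positive zero of $g$. With the powers extended as odd functions, the vector field \eqref{lienard} has H\"older continuous derivatives, and the origin is a saddle with eigenvalues $\gamma$ and $-\delta$. On its unstable and stable orbits in $\{\phi>0\}$ we therefore have, respectively,
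\begin{equation}\label{asym}
\phi\sim Ce^{\gamma y},\ \ \phi'/\phi\to\gamma\quad(y\to-\infty);\qquad
\phi\sim Ce^{-\delta y},\ \ \phi'/\phi\to-\delta\quad(y\to\infty).
\end{equation}
Starting from the origin, write these orbits as $\phi'=P_+(\phi)$ and $\phi'=-P_-(\phi)$, with $P_\pm>0$ on maximal intervals $(0,M_\pm(c))$. Then
\begin{equation}\label{P}
P_\pm'(s)=\mp(b+cns^{n-1})+\frac{g(s)}{P_\pm(s)}.
\end{equation}
Since $g>0$ on $(0,v_*)$, we have $v_*\leq M_\pm\leq\infty$. If $M_\pm$ is finite, then $P_\pm$ vanishes there.

\begin{lemma}[Monotonicity]\label{lem.monot}
{\rm(i)} The functions $M_\pm$, with values in $(0,\infty]$, are continuous in $(c,q)$. They are never both equal to $v_*$.

{\rm(ii)} If $c_1<c_2$, then $M_+(c_1)\geq M_+(c_2)$, with strict inequality if $v_*<M_+(c_2)<\infty$.

{\rm(iii)} $M_+(0)<\infty$, and $M_+(c)\to\infty$ as $c\to-\infty$.

\noindent Statements {\rm(ii)} and {\rm(iii)} also hold for $c\mapsto M_-(-c)$.
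\end{lemma}
\begin{proof}
(i) Lower semicontinuity follows from the continuous dependence of the invariant manifolds. Where $v_*<M_\pm<\infty$, continuity follows from transversality. If $M_\pm=v_*$, the orbit reaches the equilibrium $\phi=v_*$ without turning around it. The Jacobian determinant there is $(q-1)\lambda>0$, so the equilibrium is a node, stable in the case of $M_+$ and unstable in the case of $M_-$. These two cases exclude each other, and a node also captures the orbit for nearby parameters.

(ii) Let $P_i$ be the function $P_+$ for $c=c_i$. Then
$$
(P_1-P_2)'=(c_2-c_1)ns^{n-1}-\frac{g}{P_1P_2}(P_1-P_2),\qquad (P_1-P_2)(0^+)=0.
$$
As $g>0$ near $0$, an integrating factor gives $P_1>P_2$ as long as both are defined. For $s>v_*$ the difference is then increasing, and (ii) follows.

(iii) For $c=0$, \eqref{factor} gives $P_+\leq\gamma s$. Thus $P_+P_+'\leq|b|\gamma s+g(s)$, and $M_+(0)<\infty$. For $c$ very negative, \eqref{P} gives $P_+(v_*)\geq|c|v_*^n-bv_*$, and $P_+P_+'\geq g$ for $s\geq v_*$. Hence $M_+(c)\to\infty$.

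Finally, the reflection $y\mapsto-y$ changes $(b,c,\gamma,\delta)$ into $(-b,-c,\delta,\gamma)$ and exchanges $M_+$ and $M_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
A pulse is an orbit homoclinic to the origin. Suppose that the unstable orbit meets the axis $\phi'=0$ a second time, necessarily at some $s_1\in(0,v_*)$. It is then trapped in the region bounded by its own past and the segment $[0,s_1]$ of the axis, which the flow crosses inwards. Near the origin this region lies in $\{\phi'\geq0\}$, so the orbit is not homoclinic. Thus a pulse exists if and only if $M_+(c)=M_-(c)\in(v_*,\infty)$.

By Lemma \ref{lem.monot}, $M_+>M_-$ for $c$ very negative and $M_+<M_-$ for $c$ very positive. The two are never both infinite, nor both equal to $v_*$. Hence a pulse exists for some $c=\beta$, and by (ii) $M_+(c)-M_-(c)$ has the sign of $\beta-c$. This proves uniqueness. Multiplying \eqref{ODE} by $\phi'$ gives $\int(b+\beta n\phi^{n-1})(\phi')^2\,dy=0$, so $\beta$ has the sign of $-b$. The behavior of $f$ is \eqref{asym}.
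\end{proof}

Henceforth $\phi$ is the pulse with its maximum at $y=0$, we take $U$ to be the corresponding solution, and $\phi_a=\phi(\cdot-a)$. The proof shows that $\phi'$ vanishes only at $0$, that $\phi(0)>v_*$, and that $\beta$ and $\phi$ depend continuously on $q$. We also record that
\begin{equation}\label{height}
\phi(0)^{q-1}\geq\frac{q+1}{2}\min\{\gamma,\delta\}^2.
\end{equation}
Indeed, by reflection we may assume $b\geq0$. Then $\beta\leq0$ and $\phi(0)\geq M_+(0)$. For $c=0$ we have $P_+P_+'\geq-b\gamma s+g(s)=\gamma^2s-s^q$, and integration over $(0,M_+(0))$ gives \eqref{height}.

\section{The Cauchy problem. Local analysis at the ends}\label{sec.local}

We write $A\asymp B$ if $A/B$ lies between two positive constants. Our barriers are built from
$$
\rho(y)=e^{\gamma y}(1+e^{\kappa y})^{-(N-2)/\kappa},\qquad \kappa=\tfrac12\min\{\gamma,\delta\}\min\{n-1,q-1\}.
$$
We have $\rho\asymp\min\{e^{\gamma y},e^{-\delta y}\}\asymp\phi$ and $|\rho'|+|\phi'|\leq C\rho$. A direct calculation gives
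\begin{equation}\label{rho}
\cA\rho=(N-2)(N-2+\kappa)\frac{e^{\kappa y}}{(1+e^{\kappa y})^2}\,\rho,\qquad\text{whence}\qquad
\rho^n+\rho^q\leq Ce^{-\kappa|y|}\cA\rho.
\end{equation}

\subsection{Comparison and existence}

Sub- and supersolutions to \eqref{cyl} are continuous and nonnegative. In the interior of their domain, supersolutions are required to be positive and classical, while subsolutions are required to be classical where they are positive. Fix $\zeta(y)=1/\cosh(\eps_0y)$, with $\eps_0>0$ so small that $-\zeta''+b\zeta'+\lambda\zeta\geq\lambda\zeta/2$.

\begin{lemma}[Comparison]\label{lem.comp}
Let $v_1$ be a bounded subsolution and $v_2$ a supersolution on $\cC\times[s,t]$. For every $y_0\in\real$,
\begin{equation}\label{L1}
\int_\cC(v_1^n-v_2^n)_+(t)\,\zeta(y-y_0)\leq e^{K(t-s)}\int_\cC(v_1^n-v_2^n)_+(s)\,\zeta(y-y_0),
\end{equation}
where $K$ depends only on the exponents and on $\sup v_1$. The same holds on an open set $D\subset\cC$, provided $v_1\leq v_2$ on $\partial D\times[s,t]$.
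\end{lemma}
\begin{proof}
Kato's inequality gives $\partial_t(v_1^n-v_2^n)_++\cA(v_1-v_2)_+\leq(v_1^q-v_2^q)_+$ in distributions, the positive parts being extended by zero outside $D$. Since $r^q-\lambda r/2$ decreases near $r=0$,
$$
(v_1^q-v_2^q)_+-\tfrac\lambda2(v_1-v_2)_+\leq K(v_1^n-v_2^n)_+.
$$
Test with $\zeta(y-y_0)$ and apply Gronwall's lemma.
\end{proof}

We use the following regularity theorem \cite{Sa83}: bounded nonnegative solutions to $u_t=\Delta u^m+F$ with $F$ bounded have a local modulus of continuity depending only on these bounds. This holds up to the initial time if the modulus is also allowed to depend on that of the datum. By translation invariance, it applies to \eqref{cyl} uniformly on $\cC$. Where a solution is positive, the classical interior estimates of \cite{LSU} apply. Let $C_0$ be the space of continuous functions on $\cC$ that vanish as $|y|\to\infty$.

\begin{proposition}\label{prop.wp}
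Let $v_0\in C_0$, $v_0\geq0$, $v_0\not\equiv0$. There is a unique maximal solution $v\in C([0,T);C_0)$ to \eqref{cyl} with $v(0)=v_0$ which is positive and classical for $0<t<T$. It depends continuously on $v_0$ on compact subintervals of $[0,T)$. If $T<\infty$, it is of type {\rm(E)} or {\rm(B)}. If $\|v(t)\|_\infty<v_*$ for some $t$, it is of type {\rm(E)}. On compact subintervals of $(0,T)$,
\begin{equation}\label{harnack}
v\asymp\rho,\qquad |\nabla v|+|\nabla^2v|\leq C\rho.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Approximation.} Let $v_j$ solve $\partial_tv^n+\cA v=v^q+\lambda/j$ with datum $v_0+1/j$. Lemma \ref{lem.comp} also holds for this equation. Since $v_j\geq1/j$, the problem is uniformly parabolic. By comparison with spatially constant solutions, the $v_j$ exist and are uniformly bounded for a time depending only on a bound for $\|v_0\|_\infty$. They are equicontinuous and decrease to a limit $v$. Any constant $\eta\in(0,v_*)$ is a supersolution for large $j$. Applying \eqref{L1} to $v_j$ and $\eta$, letting $|y_0|\to\infty$ and using equicontinuity, we see that $v\to0$ at both ends, uniformly in time.

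\emph{Lower bound.} Let $t_0>0$ and $v(t_0)\not\equiv0$. Then $v\geq\eta>0$ on $\overline B\times[t_0-3\tau,t_0+\tau]$, for some $\tau>0$ and some small ball $B$ centered at a point $x_0\neq0$. Outside $B$, a suitable multiple $G$ of $|x|^\gamma|x-x_0|^{2-N}$ satisfies $\cA G=0$ and $\rho\leq G\leq C\rho$. Set
$$
\underline v=\eps\big[(t-t_0+3\tau)G-\tau\rho\big]_+.
$$
Where it is positive, $\partial_t\underline v^n+\cA\underline v\leq C\eps^n\rho^n-\eps\tau\cA\rho\leq0$ for small $\eps$, by \eqref{rho}. Comparison with $v_j$ outside $B$ gives $v\geq\eps\tau\rho$ for $|t-t_0|\leq\tau$, if $\eps$ is small. Thus $v$ is positive and classical until it vanishes identically.

\emph{Continuation.} Uniqueness follows from \eqref{L1}, and continuous dependence follows from \eqref{L1} and equicontinuity. By the above construction, $T<\infty$ implies that $\|v(t)\|_\infty$ tends to $0$ or to $\infty$. The solutions to
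\begin{equation}\label{flat}
(k^n)'=k^q-\lambda k
\end{equation}
do not blow up in finite time if $p\leq1$, and they vanish in finite time if $k(0)<v_*$. This gives the assertions on types.

\emph{Upper bound.} Let $0<t_1<t_2<T$. On $\{\pm y>R\}$ consider
$$
\overline v=\eps\rho(y\mp R)+k(t),\qquad k(t)=\eta(1-t/t_1)_+^{n/(n-1)},\qquad \eps,\eta\in(0,1).
$$
We have $|k'|=C\eta^{1-1/n}k^{1/n}$ and $\overline v^{\,n-1}k^{1/n}\leq\overline v^{\,n}+k$. Hence, with $\rho$ evaluated at $y\mp R$,
$$
\partial_t\overline v^{\,n}+\cA\overline v-\overline v^{\,q}\geq-C\eta^{1-1/n}(\rho^n+k)+\eps\cA\rho+\lambda k-2^q(\eps^q\rho^q+k^q).
$$
By \eqref{rho}, this is nonnegative if first $\eps$ and then $\eta$ are chosen small. Take $R$ so large that $v\leq\min\{\eta,\eps\rho(0)\}$ for $|y|\geq R$, $t\leq t_2$. Then $v\leq\overline v$, and so $v\leq C\rho$ on $[t_1,t_2]$.

Finally, $\rho(y_0)^{-1}v(y_0+y,\theta,t+\rho(y_0)^{n-1}s)$ solves \eqref{cyl} with the bounded factor $\rho(y_0)^{q-1}$ on the right. For $|y|\leq1$ and small $|s|$, it lies between positive constants independent of $y_0$. Interior estimates give the derivative bounds.
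\end{proof}

By \eqref{harnack}, $u(x,t)\asymp(1+|x|)^{-(N-2)/m}$ for $0<t<T$. Since $\sigma>-2$ and $N\geq3$, a cut-off argument shows that $u$ solves Eq.~\eqref{eq1} in distributions across the origin. Proposition \ref{prop.wp} also shows that the data of type (E) form an open set.

\subsection{Behavior as $|y|\to\infty$}

\begin{lemma}[Slope of the tails]\label{lem.slope}
If $v$ is radial, then for almost every $t\in(0,T)$ we have $v_y/v\to\gamma$ as $y\to-\infty$ and $v_y/v\to-\delta$ as $y\to\infty$.
\end{lemma}
\begin{proof}
Let $0<t_1<t_2<T$. On $(-\infty,0]\times[t_1,t_2]$, the function $w=e^{-\gamma y}v\asymp1$ has bounded derivatives $w_y$, $w_{yy}$ and solves
$$
e^{(n-1)\gamma y}\partial_tw^n=w_{yy}+(N-2)w_y+v^{q-1}w.
$$
Multiply by $w$ and integrate over $(-R,0)\times(t_1,t_2)$:
$$
\iint w_y^2=\int\Big[ww_y+\frac{N-2}{2}w^2\Big]_{-R}^0dt+\iint v^{q-1}w^2-\frac{n}{n+1}\int e^{(n-1)\gamma y}\big[w^{n+1}\big]_{t_1}^{t_2}dy.
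$$
The right-hand side is bounded as $R\to\infty$. Thus $w_y(t)\in L^2(-\infty,0)$ for almost every $t$. Since $w_{yy}$ is bounded, $w_y(y,t)\to0$ as $y\to-\infty$ for such $t$. The other end follows by reflection.
\end{proof}

We pass to the moving frame by setting $\tv(y,\theta,t)=v(y+\beta t,\theta,t)$. Then
\begin{equation}\label{moving}
\partial_t\tv^n-\beta\partial_y\tv^n+\cA\tv=\tv^q,
\end{equation}
and each $\phi_a$ is stationary. The difference $z=\tv-\phi_a$ solves
\begin{equation}\label{diff}
\cP z:=n\tv^{n-1}(z_t-\beta z_y)+\cA z-hz=0,\qquad
h=\frac{\tv^q-\phi_a^q}{\tv-\phi_a}+\beta n\phi_a'\,\frac{\tv^{n-1}-\phi_a^{n-1}}{\tv-\phi_a}.
\end{equation}
If $\tv\leq K\rho$ and $|a|\leq K$, then
\begin{equation}\label{coef}
\tv^{n-1}+|h|\leq C(K)(\rho^{n-1}+\rho^{q-1}).
\end{equation}

\begin{lemma}[Control of the tails]\label{lem.tail}
Given $K,\tau>0$, there is $R_0(K,\tau)$ with the following property. Let $R\geq R_0$, let $\cE$ be one of the sets $\{\pm y\geq R\}$, and let $M,\eta\geq0$. Assume that $|a|\leq K$ and that $\tv\leq K\rho$ on the time interval $[s,t]$.

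{\rm(a)} If $z(s)\geq-M\rho$ on $\cE$ and $z\geq2\eta\rho$ on $\partial\cE\times[s,t]$, then $z(t)\geq[\eta-(M+2\eta)4^{-(t-s)/\tau}]\rho$ on $\cE$. The same holds for $-z$.

{\rm(b)} If $|z(s)|\leq M\rho$ on $\cE$ and $|z|\leq\eta\rho$ on $\partial\cE\times[s,t]$, then $|z(t)|\leq[\eta+M4^{-(t-s)/\tau}]\rho$ on $\cE$.
\end{lemma}
\begin{proof}
Let $G=e^{\gamma y}$ on the left end and $G=e^{-\delta y}$ on the right end, so that $\cA G=0$. By \eqref{rho} and \eqref{coef}, for large $R_0$ we have on $\cE$
$$
h<\lambda,\quad \rho\leq2G-\rho\leq2\rho,\quad \cP\rho\geq0,\quad \cP(4^{-t/\tau}\rho)\geq0,\quad \cP(2G-\rho)\leq0.
$$
All functions involved vanish at infinity, so the maximum principle applies. For (a), use the subsolution $\eta(2G-\rho)-(M+2\eta)4^{-(t-s)/\tau}\rho$. In (b), the claimed bound is itself a supersolution.
\end{proof}

\section{The separatrix. Proof of Theorem \ref{th.2}}\label{sec.sep}

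Let $\psi_M(y)$ solve $\cA\psi=\psi^q$ with $\psi(0)=M$, $\psi'(0)=0$. As $M\to\infty$, the functions $M^{-1}\psi_M(M^{-(q-1)/2}y)$ converge in $C^1_{\rm loc}$ to the solution of $\Psi''+\Psi^q=0$, $\Psi(0)=1$, $\Psi'(0)=0$. Hence, for large $M$, the function $\psi_M$ is positive on a bounded interval $I_M\ni0$ and vanishes at its endpoints. Moreover $|I_M|\to0$, and
\begin{equation}\label{steep}
|\psi_M'|\geq C^{-1}M^{(q+1)/2}\quad\text{at the points of }\overline I_M\text{ where }\psi_M\leq M/2.
\end{equation}
We only consider such values of $M$. The next criterion follows Kaplan's method \cite{Ka63}.

\begin{lemma}[Blow-up criterion]\label{lem.kaplan}
If $v(t_1)>\psi_M(\cdot-a)$ on $(a+\overline I_M)\times\mathbb S^{N-1}$ for some $a$ and some $t_1\in[0,T)$, then $v$ is of type {\rm(B)}.
\end{lemma}
\begin{proof}
We may take $a=0$. Write $\psi=\psi_M$ and $D=I_M\times\mathbb S^{N-1}$. For small $\eps>0$, the subsolution $(1+\eps)\psi$ stays below $v$ for $t\geq t_1$. This excludes (E), so it suffices to consider $T=\infty$. Let $F(t)=\int_Dv^n\psi e^{by}$. We integrate by parts twice and drop the positive boundary terms to get
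$$
F'\geq\int_D(v^q\psi-v\psi^q)e^{by}\geq\big(1-(1+\eps)^{1-q}\big)\int_Dv^q\psi e^{by}.
$$
The right-hand side has a positive lower bound, so $\|v(t)\|_\infty\to\infty$. If $p=q/n>1$, Jensen's inequality gives $F'\geq C^{-1}F^p$, which rules out $T=\infty$.
\end{proof}

For small $|\eta|$, let $\Phi=\phi+\eta\rho$. The equation for $\phi$ gives
\begin{equation}\label{pert}
\cA\Phi-\beta(\Phi^n)'=\Phi^q+\eta Q,\qquad Q=\cA\rho+O(\rho^n+\rho^q).
\end{equation}
By \eqref{rho}, $Q\geq\Phi^n$ outside a fixed compact set. Hence there are constants $C_1,K_0>0$, independent of $\eta$, such that
\begin{equation}\label{Q}
Q\geq\Phi^n-C_1\Phi^q\qquad\text{and}\qquad Q\geq-K_0n\Phi^{n-1}\rho\qquad\text{on }\real.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.2}]
By comparison and the strong maximum principle, $z=\tv-\phi$ has a strict sign for $0<t<T$. Lemma \ref{lem.tail}(a), with $M=0$ and $t-s=\tau$, gives $t_1\in(0,T)$ and $\eps\in(0,1)$ such that
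\begin{equation}\label{gap}
\tv(t_1)\leq(1-\eps)\phi\ \text{ if }v_0\leq\phi,\qquad \tv(t_1)\geq(1+\eps)\phi\ \text{ if }v_0\geq\phi.
\end{equation}
In the fixed frame, consider
$$
w=k(t)\Phi(y-s(t)),\qquad (k^n)'=-\eta k,\qquad s'=\beta k^{1-n},\qquad s(t_1)=\beta t_1.
$$
By \eqref{pert},
\begin{equation}\label{resid}
\partial_tw^n+\cA w-w^q=k\big[(1-k^{q-1})\Phi^q+\eta(Q-\Phi^n)\big].
\end{equation}

If $v_0\leq\phi$, take $k(t_1)=1-\eps$ and $\eta>0$ small, with $C_1\eta\leq1-(1-\eps)^{q-1}$. Then $k$ decreases and vanishes in finite time, and \eqref{resid} is nonnegative by \eqref{Q}. Thus $v\leq w$, and $v$ is of type (E).

If $v_0\geq\phi$, take $k(t_1)=1+\eps$ and $\eta<0$ small, with $C_1|\eta|\leq(1+\eps)^{q-1}-1$. Then $k$ increases to infinity as $t\to\infty$, and \eqref{resid} is nonpositive. Thus $v\geq w$, which excludes (E). Either $T<\infty$, or Lemma \ref{lem.kaplan} applies at some large time $t$ with $a=s(t)$. In both cases $v$ is of type (B).

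Lemma \ref{lem.comp} does not require the supersolution to be bounded. So any global positive classical solution with datum $v_0\geq\phi$ lies above $v$, and then above $w$. For $p>1$, the proof of Lemma \ref{lem.kaplan}, which is local in space, gives a contradiction.
\end{proof}

We call a solution \emph{balanced} if, for all $t\in[0,T)$ and $a\in\real$, the function $\tv(t)-\phi_a$ either changes sign or vanishes identically. By Theorem \ref{th.2}, a solution that is neither of type (E) nor of type (B) is balanced.

\section{Global analysis. Proof of Theorem \ref{th.3}}\label{sec.global}

We use Angenent's theorem \cite{An88} in the following form. Let $z$ solve $z_t=a_2z_{yy}+a_1z_y+a_0z$ on a closed rectangle, with $a_2>0$ and $a_1$ smooth and $a_0$ bounded, and suppose that $z\neq0$ on the lateral sides. Then, after the initial time, the number of zeros of $z(t)$ is finite and nonincreasing, and it drops strictly across any time at which $z(t)$ has a multiple zero.

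\subsection{A uniform bound}

\begin{lemma}\label{lem.bound}
Let $v$ be radial. If $v$ is not of type {\rm(B)}, then it is bounded. If it is of type {\rm(B)}, then so is every solution whose datum is close enough to $v_0$ in $C_0$.
\end{lemma}
\begin{proof}
We apply the method of stationary states \cite{S4}. Fix $t_0\in(0,T)$ and a large $M>2\|v(t_0)\|_\infty$. By \eqref{harnack} and \eqref{steep}, for every $a$ the function $v(t_0)-\psi_M(\cdot-a)$ has exactly two zeros in $a+I_M$, both simple. The difference is positive at the endpoints at all times in $[t_0,T)$.

If $v$ is unbounded, then $\max v(t_1)=M$ for some $t_1>t_0$. Let $a$ be a maximum point. Then $v(t_1)-\psi_M(\cdot-a)$ has a multiple zero at $a$. At later times this difference has at most one zero, so it is nonnegative, and by the strong maximum principle it is positive. Thus the hypothesis of Lemma \ref{lem.kaplan} holds for $v$. By continuous dependence, it also holds for all nearby solutions.
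\end{proof}

\subsection{Single crossing and convergence}

Let $\cK$ be the set of continuous functions $z$ on $\real$ for which there are no points $y_1<y_2$ with $z(y_1)>0>z(y_2)$. This property passes to pointwise limits.

\begin{lemma}\label{lem.cone}
Let $v$ be radial, $0<t_1<t_2<T$ and $z=\pm(\tv-\phi_a)$. If $z(t_1)\in\cK$, then $z(t_2)\in\cK$.
\end{lemma}
\begin{proof}
This is the nodal domain argument of \cite{Ma82}. In the strip $\real\times[t_1,t_2]$, the function $z$ vanishes at infinity, and $(h-\lambda)/\tv^{n-1}$ is bounded above by \eqref{coef}. By the maximum principle, each component of $\{z\neq0\}$ reaches $t=t_1$. If $y_1<y_2$ and $z(y_1,t_2)>0>z(y_2,t_2)$, these two points are joined to $t=t_1$ by paths in $\{z>0\}$ and $\{z<0\}$. The paths are disjoint, so they arrive in the same order. This contradicts $z(t_1)\in\cK$.
\end{proof}

\begin{proposition}\label{prop.conv}
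A radial solution which is neither of type {\rm(E)} nor of type {\rm(B)} is of type {\rm(C)}.
\end{proposition}
\begin{proof}
The solution is global and balanced, and $v_*\leq\|v(t)\|_\infty\leq M$ for all $t$, with some $M>\phi(0)$. Fix $t_0>0$ at which the conclusion of Lemma \ref{lem.slope} holds.

\medskip

\emph{Step 1. Distant pulses are crossed once.} At a zero $y$ of $z=\tv(t_0)-\phi_a$ we have $\rho(y)\asymp\rho(y-a)$. As $a\to-\infty$, this forces $y=\delta a/(\gamma+\delta)+O(1)$, so that $y\to-\infty$ and $y-a\to\infty$. At such a zero, $\tv_y/\tv$ is therefore close to $\gamma$ and $\phi_a'/\phi_a$ is close to $-\delta$, whence $z'(y)>0$. Thus $z\in\cK$. The case $a\to\infty$ is symmetric. By Lemma \ref{lem.cone}, there are $a_-<a_+$ such that, for all $t\geq t_0$,
\begin{equation}\label{cross}
\tv(t)-\phi_a\in\cK\ \text{ if }a\leq a_-,\qquad \phi_a-\tv(t)\in\cK\ \text{ if }a\geq a_+.
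\end{equation}

\emph{Step 2. Confinement.} We claim that, for large $L$, the inequality $v(t)\geq\phi(0)$ never holds on an interval of length $L$. Indeed, the solution to \eqref{flat} with $k(0)=\phi(0)>v_*$ reaches $2M$ at some time $\tau$. If such an interval existed, \eqref{L1} applied to $k$ and $v(t+\cdot)$, with $y_0$ its midpoint, would give
$$
\big((2M)^n-M^n\big)\int_\real\zeta\leq e^{K\tau}\phi(0)^n\int_{|y|>L/2}\zeta,
$$
which is false for large $L$.

Now suppose that $\tv(y_1,t)>\phi_{a_--L}(y_1)$ for some $y_1\leq a_--L$ and $t\geq t_0$. Since $\phi$ increases on $(-\infty,0]$, we get $\tv(y_1,t)>\phi_a(y_1)$ for every $a\in[a_--L,a_-]$. By \eqref{cross}, $\tv(a,t)\geq\phi_a(a)=\phi(0)$ for all these $a$, which contradicts the claim. Hence $\tv\leq\phi_{a_--L}$ for $y\leq a_--L$. In the same way, $\tv\leq\phi_{a_++L}$ for $y\geq a_++L$. Consequently,
\begin{equation}\label{trap}
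\tv(t)\leq C\rho\qquad\text{for all }t\geq t_0.
\end{equation}

\emph{Step 3. The limit points.} Let
$$
S=\{a\in\real:\ \tv(t)-\phi_a\in\cK\text{ for some }t\geq t_0\}.
$$
If $a\in S$, then $\tv(t)-\phi_a\in\cK$ for all large $t$. Since $v$ is balanced, this implies $\phi_a\leq\tv(t)\leq C\rho$ near $+\infty$, which bounds $a$ from above. As $a_-\in S$, the number $a_*=\sup S$ is finite.

Let $t_j\to\infty$. By \eqref{trap} and equicontinuity, $\tv(t_j-1)$ converges in $C_0$ along a subsequence. Let $W$ be the solution to \eqref{moving} which starts from this limit at $t=-1$. By continuous dependence, $v_*\leq\|W(t)\|_\infty\leq M$, so $W$ is global and balanced. Moreover, $\tv(t_j+\cdot)\to W$ locally in $C^{2,1}$ for $t>-1$. Letting first $j\to\infty$ and then $a\to a_*$ in $S$, we find that $Z(t):=W(t)-\phi_{a_*}$ belongs to $\cK$ for all $t$.

\medskip

\emph{Step 4. Sliding.} We prove that $Z(0)\equiv0$. Otherwise $Z(0)$ changes sign, so there are $y_1<y_2$ and $\tau\in(0,1/2)$ with $Z(y_1,t)<0<Z(y_2,t)$ for $|t|\leq2\tau$. Since $Z(t)\in\cK$, the strong maximum principle gives
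$$
Z<0\ \text{ for }y\leq y_1,\qquad Z>0\ \text{ for }y\geq y_2,\qquad |t|\leq\tau.
$$
By Angenent's theorem, the zeros of $Z(t)$ are simple for all but finitely many $t\in[-\tau,\tau]$. At those times there is exactly one zero, because $Z(t)\in\cK$. The number of zeros therefore does not drop, and $Z(0)$ also has exactly one zero, which is simple.

Fix $R>\max\{|y_1|,|y_2|\}$ so large that Lemma \ref{lem.tail} applies with this $\tau$, for $t\geq t_0$ and $|a-a_*|\leq1$. Choose $\eta>0$ with $\pm Z(\pm R,t)\geq3\eta\rho(\pm R)$ for $|t|\leq\tau$. Let $a\in S$ be close to $a_*$, and put $z=\tv-\phi_a$. For large $j$, we have $\pm z\geq2\eta\rho$ at $y=\pm R$ during $[t_j-\tau,t_j]$. Also $z(t_j-\tau)\in\cK$, so that $\pm z(t_j-\tau)\geq0$ for $\pm y\geq R$. Lemma \ref{lem.tail}(a) yields
$$
\pm z(t_j)\geq\tfrac12\eta\rho\qquad\text{for }\pm y\geq R.
$$
Here $\eta$ does not depend on $a$ or $j$, and $|\phi_a-\phi_{a'}|\leq C|a-a'|\rho$. We can thus fix $a\in S$ and $a'>a_*$, both close to $a_*$, such that $\pm(\tv(t_j)-\phi_{a'})>0$ for $\pm y\geq R$ and large $j$. On $[-R,R]$, the function $\tv(t_j)-\phi_{a'}$ is $C^1$-close to $Z(0)$, so it has exactly one zero. Hence $a'\in S$, a contradiction.

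\medskip

It follows that $\tv(t)\to\phi_{a_*}$ uniformly as $t\to\infty$. By \eqref{trap} and Lemma \ref{lem.tail}(b), we also have $(\tv(t)-\phi_{a_*})/\rho\to0$ uniformly, which is (C).
\end{proof}

\subsection{The rate of convergence and final argument}

The linearization of \eqref{moving} at $\phi$ is
\begin{equation}\label{lin}
n\phi^{n-1}Z_t=\cL Z+\Delta_\theta Z,\qquad \cL Z=\omega^{-1}(\omega Z_y)_y+VZ,
\end{equation}
where
$$
\omega(y)=\exp\int_0^y(b+\beta n\phi^{n-1})\asymp e^{by},\qquad V=q\phi^{q-1}+\beta n(\phi^{n-1})'-\lambda.
$$
Note that $\rho^2\omega\asymp e^{-(N-2)|y|}$, that $V\to-\lambda$ at both ends, and that $\cL\phi'=0$. The operator $\cL$ is self-adjoint in $L^2(\real,\omega\,dy)$, with essential spectrum $(-\infty,-\lambda-b^2/4]$. Since $\phi'$ has exactly one zero, Sturm's oscillation theorem shows that the spectrum in $[0,\infty)$ consists of two simple eigenvalues, namely $0$ and
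\begin{equation}\label{nu}
\nu=\sup_{0\neq Z\in H^1(\omega)}\frac{\int(VZ^2-Z_y^2)\,\omega\,dy}{\int Z^2\omega\,dy}>0.
\end{equation}

The next proposition is a form of the principle of linearized stability near a manifold of equilibria, compare \cite{PSZ09}. We prove it directly in the relative norm.

\begin{proposition}\label{prop.rate}
There are $d_0,\vartheta,C>0$ with the following property. Let $v$ be balanced, with $d=\|(v_0-\phi)/\rho\|_\infty\leq d_0$. Assume that $v$ is radial or that $\nu<N-1$. Then $v$ is global and, for some $a$, we have $|\tv(t)-\phi_a|\leq Cde^{-\vartheta t}\rho$ for all $t\geq0$.
\end{proposition}
\begin{proof}
By \eqref{pert} and \eqref{Q}, $\phi\pm de^{K_0t}\rho$ are a super- and a subsolution to \eqref{moving} while $de^{K_0t}$ is below a fixed small constant. During this time $v$ exists and
\begin{equation}\label{growth}
|\tv(t)-\phi|\leq de^{K_0t}\rho.
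\end{equation}
It suffices to find $T_1$ such that, for small $d$, there are $t\in[1,T_1]$ and $|a|\leq T_1d$ with
\begin{equation}\label{half}
|\tv(t)-\phi_a|\leq\tfrac12d\,\rho(\cdot-a).
\end{equation}
Indeed, \eqref{half} can be iterated by translation invariance. The shifts are then summable, and \eqref{growth} controls the intermediate times.

Suppose that no such $T_1$ exists. Then there are solutions $v_j$ as in the statement, with $0<d_j\to0$, for which \eqref{half} fails for all $t\in[1,j]$ and $|a|\leq jd_j$. By \eqref{diff}, \eqref{growth} and interior estimates, a subsequence of $(\tv_j-\phi)/d_j$ converges locally uniformly for $t>0$ to a solution $Z$ of \eqref{lin} with $|Z|\leq e^{K_0t}\rho$.

Since $\phi^{n-1}\to0$ at both ends, $H^1(\cC,\omega)$ embeds compactly in $H=L^2(\cC,n\phi^{n-1}\omega)$. Thus \eqref{lin} is generated by a self-adjoint operator in $H$ with compact resolvent. Among radial functions, $\phi'$ is its second eigenfunction, again by Sturm's theorem. The first eigenfunction $Z_0$ is positive, with eigenvalue $\vartheta_0>0$. For functions $w$ with zero spherical means,
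$$
\int_\cC(Vw^2-|\nabla w|^2)\,\omega\leq(\nu-N+1)\int_\cC w^2\omega,
$$
so the corresponding eigenvalues are negative if $\nu<N-1$. As $\rho\in L^2(\omega)$, a cut-off argument shows that $Z$ has finite energy for $t>0$, and so it is given by its eigenfunction expansion. Under either hypothesis of the proposition, we obtain
$$
Z(t)-c_0e^{\vartheta_0t}Z_0-c_1\phi'\to0\qquad\text{as }t\to\infty
$$
for some constants $c_0$, $c_1$. The convergence holds in $H$, and hence locally uniformly.

Fix $R$ as in Lemma \ref{lem.tail} with $\tau=1$. Suppose that $c_0>0$. Choose $s$ such that $Z\geq3\rho$ for $|y|\leq R$ at all times from $s$ on. Then choose $t>s$ with $(e^{K_0s}+2)4^{-(t-s)}<1$. By Lemma \ref{lem.tail}(a), $\tv_j(t)>\phi$ on all of $\cC$ for large $j$, although $v_j$ is balanced. The case $c_0<0$ is excluded in the same way. Hence $c_0=0$.

Let $a_j=-c_1d_j$, so that $(\tv_j-\phi_{a_j})/d_j\to Z-c_1\phi'$. Choose $s\geq1$ such that $|Z-c_1\phi'|\leq\rho/10$ for $|y|\leq R$ at all times from $s$ on. By \eqref{growth}, $|\tv_j(s)-\phi_{a_j}|\leq Md_j\rho$ for some $M$. Choose $t>s$ with $M4^{-(t-s)}\leq1/8$. Lemma \ref{lem.tail}(b) gives $|\tv_j(t)-\phi_{a_j}|\leq d_j\rho/4$ on $\cC$ for large $j$. This implies \eqref{half}, a contradiction.
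\end{proof}

\begin{lemma}\label{lem.ray}
For any datum $v_0$, radial or not, at most one multiple of $v_0$ gives a solution of type {\rm(C)}.
\end{lemma}
\begin{proof}
Let $v$ be of type (C) and let $k>1$. Then $kv(\cdot,k^{1-n}t)$ is a subsolution to \eqref{cyl} whose supremum tends to $k\phi(0)$. The solution with datum $kv(0)$ lies above it, so its supremum cannot tend to $\phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.3}]
By Proposition \ref{prop.wp} and comparison, the values of $\mu$ giving type (E) form a nonempty open interval $(0,\mu_1)$. Since $|I_M|\to0$, Lemma \ref{lem.kaplan} applies at $t_1=0$ when $\mu$ is large. By Lemma \ref{lem.bound} and comparison, the values giving type (B) form a nonempty open interval $(\mu_2,\infty)$. By Proposition \ref{prop.conv}, every $\mu\in[\mu_1,\mu_2]$ gives type (C), and so $\mu_1=\mu_2$ by Lemma \ref{lem.ray}. Finally, \eqref{rate} follows from \eqref{harnack} and Proposition \ref{prop.rate}, applied at a large time after a translation.
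\end{proof}

\section{Solutions without radial symmetry. Proof of Theorem \ref{th.4}}\label{sec.nonrad}

\subsection{Stability and instability}

\begin{proof}[Proof of Theorem \ref{th.4}(a)]
We first show that the datum of a solution which is not balanced lies in the interior of the set of data of type (E), or in the interior of the set of data of type (B). If the solution falls below a pulse, this follows from Theorem \ref{th.2} and the openness of type (E). If it rises above a pulse, then $v(t)\geq(1+\eps')\phi_a$ for some $t$, $a$ and $\eps'>0$, by \eqref{gap}. By Lemma \ref{lem.bound}, the datum $((1+\eps')\phi_a-\eta)_+$ is of type (B) for small $\eta>0$. All nearby solutions lie above it at time $t$, so they are of type (B).

Now let $\|u_0/U(0)-1\|_\infty\leq\eps$, with $\eps$ small. Then $\mu u_0<U(0)$ for $\mu\leq1-2\eps$, and $\mu u_0>U(0)$ for $\mu\geq1+2\eps$. By connectedness, some $\mu_*$ between these values gives a balanced solution. By Proposition \ref{prop.rate}, any balanced solution in this range is of type (C) and satisfies \eqref{rate}. By Lemma \ref{lem.ray}, no other value of $\mu$ gives a balanced solution. Comparison then gives type (E) for $\mu<\mu_*$ and type (B) for $\mu>\mu_*$.
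\end{proof}

\begin{proof}[Proof of Theorem \ref{th.4}(b)]
Suppose that such a solution is of type (C), say $\tv\to\phi$. Let $z$ be the difference between $\tv$ and its reflection in $\{\theta_1=0\}$. By Lemma \ref{lem.comp} and the strong maximum principle, $z>0$ on $\cC_+=\{\theta_1>0\}$ for $t>0$. Since $\tv\to\phi$ locally in $C^{2,1}$, we have $z\to0$ and
\begin{equation}\label{refl}
n\tv^{n-1}z_t=(\cL+\Delta_\theta)z+o(1)z_y+o(1)z
\end{equation}
locally uniformly as $t\to\infty$.

The first Dirichlet eigenvalue of the hemisphere is $N-1<\nu$. So, on a large smooth domain $D\Subset\cC_+$, the operator $\cL+\Delta_\theta$ has a principal Dirichlet eigenvalue $\nu_D>0$, with eigenfunction $\psi>0$. For small $\eps>0$, the function $w=\psi^{1+\eps}$ satisfies
$$
(\cL+\Delta_\theta)w=\big[(1+\eps)\nu_D-\eps V\big]w+\eps(1+\eps)\psi^{\eps-1}|\nabla\psi|^2\geq C^{-1}(w+|\nabla w|).
$$
It is therefore a stationary subsolution to \eqref{refl} on $D$ for large $t$. Hence $z\geq\eta w$ for some $\eta>0$ and all large $t$, which contradicts $z\to0$. Data as in (b) exist arbitrarily close to $U(0)$, for example $U(0)\,(1+\eps x_1/(1+|x|))$.
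\end{proof}

\subsection{Estimates for $\nu$}

Let $Z_\nu>0$ be the eigenfunction of $\cL$ for the eigenvalue $\nu$. The coefficients of $\cL$ converge exponentially at both ends. Hence $Z_\nu$ and $Z_\nu'$ are $O(e^{-l|y|}\rho)$, where $l>0$ solves $l(l+N-2)=\nu$.

\begin{proof}[Proof of Theorem \ref{th.4}(c)]
Let $\chi=e^{-y}(\gamma\phi-\phi')$, which corresponds to the radial derivative of $-U^m$. We have $\cL\phi'=0$ and $\cL\phi=(q-1)\phi^q+\beta(n-1)(\phi^n)'$. Using \eqref{factor} and the relations $\gamma(n-1)=2$ and $\gamma(q-1)=\sigma+2$, we obtain
\begin{equation}\label{chi}
\cL\chi-(N-1)\chi=\sigma e^{-y}\phi^q-\beta n\phi^{n-1}\chi.
\end{equation}
Clearly $\chi>0$ for $y\geq0$. By assumption, $\sigma$ and $\beta$ are not both zero.

Let $m\leq m_s$ and $p\geq1$, that is, $\beta\leq0\leq\sigma$. The right-hand side of \eqref{factor} is $O(e^{(\gamma+2)y})$ at $-\infty$, so $\chi$ and $\chi'$ are $O(\rho)$. Multiplying \eqref{chi} by $\chi_+\omega$ and integrating shows that the quotient in \eqref{nu} exceeds $N-1$ for $Z=\chi_+$.

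Let $m\geq m_s$ and $p\leq1$, that is, $\sigma\leq0\leq\beta$. By \eqref{factor}, $\chi>0$ also for $y<0$. Thus $\Gamma=N-1-\cL\chi/\chi$ is positive by \eqref{chi}. For $Z\in C_c^\infty(\real)$,
$$
\int\big(Z_y^2+(N-1-V)Z^2\big)\omega=\int\big(\chi^2(Z/\chi)_y^2+\Gamma Z^2\big)\omega\geq\int\Gamma Z^2\omega.
$$
Letting $Z\to Z_\nu$ and using Fatou's lemma, we get $\nu<N-1$.

The functions $V$, $\omega'/\omega$ and $(\omega'/\omega)'$ depend continuously on $q$ in the supremum norm. After the substitution $Z=\omega^{-1/2}\widehat Z$ in \eqref{nu}, this gives the continuity of $\nu$. It remains to prove that
\begin{equation}\label{nu.lower}
\nu\geq\phi(0)^{q-1}-\lambda\geq\frac{p+m}{2m}\min\{\gamma,\delta\}^2-\gamma\delta.
\end{equation}
The second inequality is \eqref{height}. For the first, integrate $[\omega(Z_\nu'\phi'-Z_\nu\phi'')]'=\nu\omega Z_\nu\phi'$ over each half-line:
\begin{equation}\label{wronsk}
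Z_\nu(0)\big(\phi(0)^q-\lambda\phi(0)\big)=\nu\int_{-\infty}^0\omega Z_\nu|\phi'|=\nu\int_0^\infty\omega Z_\nu|\phi'|.
\end{equation}
The function $\Theta=\omega^{-1}(\omega Z_\nu)'$ vanishes at $\pm\infty$ and satisfies $\Theta'=(\nu+\lambda-q\phi^{q-1})Z_\nu$. The factor in parentheses decreases on $(-\infty,0)$ and increases on $(0,\infty)$. Hence $\Theta\geq0$ on $(-\infty,0)$ if $\Theta(0)\geq0$, and $\Theta\leq0$ on $(0,\infty)$ if $\Theta(0)\leq0$. In either case $\omega Z_\nu\leq Z_\nu(0)$ on one half-line. The corresponding integral in \eqref{wronsk} is at most $Z_\nu(0)\phi(0)$, and \eqref{nu.lower} follows.
\end{proof}

\subsection{Non-radial anomalous solutions}

\begin{proof}[Proof of Theorem \ref{th.4}(d)]
Let $\Lambda_j=j(j+N-2)$, and let $q_0\geq n$ be arbitrary. By (c), for a large integer $\ell\geq2$ there is an interval $[q_1,q_2]\subset(q_0,\infty)$ on which $|\nu-\Lambda_\ell|\leq1$, and such that $\nu(q_1)<\Lambda_\ell<\nu(q_2)$. On this interval $\rho$ does not depend on $q$, and $\kappa\leq1$.

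We work with functions on $\cC$ that depend only on $y$ and $\theta_1$. Let $X$ be the Banach space of such $C^1$ functions with $|w|+|\nabla w|=O(\rho)$. Let $Y$ be the Banach space of such continuous functions that are $O(\cA\rho)$. By the maximum principle and interior gradient estimates, $\cA^{-1}:Y\to X$ is bounded. Denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\cC,\omega)$. Let $\Xi\in X\cap Y$ be the product of $Z_\nu$ and the zonal harmonic of degree $\ell$, normalized by $\langle\Xi,\Xi\rangle=1$. By continuous dependence for the ordinary differential equations, $\phi\in X$ and $\Xi\in X\cap Y$ vary continuously with $q$. Define
$$
\mathcal F(w,c,\tau)=\Big(w-\cA^{-1}\big(w^q+c\,\partial_yw^n+\tau\Xi\big),\ \langle w-\phi,\phi'\rangle,\ \langle w-\phi,\Xi\rangle\Big).
$$
This map vanishes at $(\phi,\beta,0)$ and is $C^1$ from a neighborhood of that point in $X\times\real^2$ into $X\times\real^2$. The map and its derivative are jointly continuous in $(w,c,\tau,q)$.

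The derivative at $(\phi,\beta,0)$ is a compact perturbation of the identity. Indeed, for $w$ bounded in $X$, the linearized source $q\phi^{q-1}w+\beta n\partial_y(\phi^{n-1}w)$ is $O(e^{-\kappa|y|}\cA\rho)$ by \eqref{rho}. Its images under $\cA^{-1}$ are precompact in $C^1_{\rm loc}$, and comparison with small multiples of $\rho$ on the ends turns local convergence into convergence in $X$.

The derivative is also injective. An element $(\dot w,\dot c,\dot\tau)$ of its kernel satisfies
$$
-(\cL+\Delta_\theta)\dot w=\dot c\,(\phi^n)'+\dot\tau\,\Xi,\qquad \langle\dot w,\phi'\rangle=\langle\dot w,\Xi\rangle=0.
$$
Pairing with $\phi'$ gives $\dot c=0$, and pairing with $\Xi$ gives $\dot\tau=0$. The coefficient $w_j$ of $\dot w$ on the zonal harmonic of degree $j$ then solves $\cL w_j=\Lambda_jw_j$. The only nonnegative eigenvalues of $\cL$ are $0$ and $\nu$, and $\nu\neq\Lambda_j$ for $j\neq\ell$. Thus $\dot w$ is a combination of $\phi'$ and $\Xi$, and so $\dot w=0$.

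By the implicit function theorem, for small $|s|$ and all $q\in[q_1,q_2]$ the equation $\mathcal F=(0,0,s)$ has a solution depending continuously on $(s,q)$. Uniformly in $q$, it satisfies
$$
w=\phi+s\,\Xi+o(s),\qquad \tau=(\Lambda_\ell-\nu)s+o(s).
$$
For fixed small $s\neq0$, the number $\tau$ has opposite signs at $q_1$ and $q_2$, so it vanishes at some $q$ between them. For this $q$, the function $w(y-ct,\theta)$ solves \eqref{cyl}, and $w\asymp\rho$. It is not radial, since $\langle w,\Xi\rangle=s\neq0$. In the original variables, this is the required solution.
\end{proof}

\medskip

\noindent\textbf{An open problem.} Theorem \ref{th.4}(a) is local, and it does not cover the borderline case $\nu=N-1$. We do not know whether, for $m>m_s$ and $p>1$ close to $1$, the conclusion of Theorem \ref{th.3} holds for all non-radial data in $\cX$.

\end{document}
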